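\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\mathcal{O}_K}
\newcommand{\eps}{\varepsilon}
\newcommand{\NK}{\mathcal{N}_K}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title{The number of integers that are sums of two units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a number field $K$, let $\NK$ be the set of positive integers that are a sum of two units of $K$. Tinkov\'a, Visser and Yatsyna asked how large $\NK$ can be when $K$ has given degree and no real quadratic subfield. We prove that $|\NK|\le 7$ for every cubic field outside a finite, effectively computable set, and that equality holds infinitely often. The main step solves the isomorphism problem for the two-parameter family $(T+a)T(T-b)-1$ with $a,b\geq1$, up to finitely many exceptions. In degree $d$, we raise the lower bound for the maximum from order $d^2$ to order $d^4$.
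\end{abstract}

\maketitle

\section{Introduction}
Given a number field $K$, write $\Delta_K$ for its discriminant and $\NK$ for the set of positive integers $n$ for which
\[
 \eps+\delta=n
\]
is solvable in units $\eps,\delta\in\co^\times$. Newman \cite{Newman} asked for this set in prime cyclotomic fields, and Jarden--Narkiewicz \cite{JN} showed that it always has density zero. Tinkov\'a--Visser--Yatsyna \cite{TVY} proved that $\NK$ is finite exactly when $K$ has no real quadratic subfield, and that its size is then at most exponential in the degree. Visser--Ziegler \cite{VZ} showed that $\NK$ is effectively computable for a class of fields which includes all those of odd degree.

Let $n_d$ be the largest value of $|\NK|$ among the fields of degree $d$ without a real quadratic subfield. The determination of $n_d$ is one of the problems posed in \cite[Section~7]{TVY}. That paper gives a construction with $d(d-1)/2$ integers, and reports $n_3\ge7$ from a computer search. We first show that $n_d$ grows much faster than quadratically.

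\begin{theorem}\label{thm:lower}
For every sufficiently large $d$, there are infinitely many fields $K$ of degree $d$ with no quadratic subfield and with $|\NK|\ge10^{-5}d^4$.
\end{theorem}

\subsection{Cubic fields}
Our main result concerns degree three. The solutions in cyclic and in complex cubic fields are classified in \cite[Theorems~1.2 and~1.3]{TVY}. There the discriminant is a square or is negative, and this leaves only one-parameter families of solutions. In the totally real non-Galois fields, the solutions depend on two free parameters. Khawaja--Siksek \cite{KS} showed that a fixed $n\neq2$ lies in $\NK$ for $0\%$ of cubic fields. For $n=1$, Lu \cite{Lu} recently proved Nagell's conjecture that a totally real non-Galois cubic field has at most six solutions. We treat all $n$ together.

For integers $a,b\ge0$, put
\[
 f_{a,b}(T)=(T+a)\,T\,(T-b)-1,\qquad K_{a,b}=\Q[T]/(f_{a,b}).
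\]
This is a cubic field unless $(a,b)$ is $(0,0)$ or $(2,0)$. We call $(a,b)$ a \emph{positive pair} for $K$ if $a,b\ge1$ and $K\cong K_{a,b}$. The $K_{l,1}$ are Ennola's fields \cite{Ennola}.

\begin{theorem}\label{thm:main}
There is an effectively computable constant $\Delta_0$ such that
\[
 |\NK|\le7
\]
for every cubic field $K$ with $|\Delta_K|>\Delta_0$. Equality holds for infinitely many $K$. More precisely, each such field falls under one of the following cases:
\begin{enumerate}
\item $K$ is cyclic or complex, and $|\NK|\le2$.
\item $K\cong K_{l,1}$ for some $l$, and $\NK=\{1,\,2,\,l,\,l+1,\,l+2,\,l+3\}$.
\item $K\cong K_{c,c}=\Q[T]/(T^3-c^2T-1)$ for some $c$, and
\[
 \NK=\{2,\ c,\ 2c,\ 4c,\ c^2,\ c^4-2c,\ c^4+2c\}.
\]
\item $K$ is totally real and non-Galois, it has at most one positive pair $(a,b)$, and $\NK=\{2\}\cup A\cup B$. Here $A=\{a,b,a+b\}$ if the pair exists and $A=\emptyset$ otherwise, while $B=\{n\ge1 \mid K\cong K_{n,0}\}$ has at most three elements.
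\end{enumerate}
\end{theorem}

Together with \cite{VZ}, this reduces the determination of $n_3$ to a finite computation. We have not evaluated $\Delta_0$ or carried out that computation, so we do not prove that $n_3=7$.

\subsection{The isomorphism problem}
Most of the work lies in the following statement.

\begin{theorem}\label{thm:iso}
Apart from a finite, effectively computable set of exceptions, two distinct pairs of positive integers satisfy $K_{a,b}\cong K_{a',b'}$ if and only if they are
\[
 \{(l,1),\ (1,l+2)\}\qquad\text{or}\qquad\{(c,c),\ (c^4-2c,\,4c)\}
\]
for some integer $l\ge1$ or $c\ge2$.
\end{theorem}

The closest earlier results concern one-parameter families, and list all exceptions. They are those of Okazaki and Hoshi \cite{Hoshi} for the simplest cubic fields, and of Lu \cite{Lu} for Ennola's fields. As Lu does, we compare two solutions through the rational matrix relating their logarithmic unit lattices, and use that its denominator is small.

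With two parameters, these lattices no longer have an almost fixed shape. We handle this with a gap principle: two units which are very close to $1$, and whose logarithmic vectors are almost parallel, are multiplicatively dependent. It rests on the strengthening of Baker's bounds for numbers close to $1$, which goes back to Shorey \cite{Shorey}. A second-order expansion then isolates Ennola's fields. We never need to know the maximal order or a system of fundamental units.

Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and is independent of the rest. Section~\ref{sec:param} reduces the cubic problem to the polynomials $f_{a,b}$, and Section~\ref{sec:matrices} attaches a matrix to each positive pair. The gap principle is in Section~\ref{sec:gap}. Sections~\ref{sec:real} and~\ref{sec:complex} treat the totally real and the complex fields, and complete the proofs. Section~\ref{sec:problems} lists what remains open.

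\section{A lower bound for $n_d$}\label{sec:lower}

We use the trigonometric case of Weierstrass's three-term identity for theta functions (see \cite{Koornwinder}), in the following form.

\begin{lemma}\label{lem:identity}
In $\Z[T,u,x,y,z]$ we have
\begin{multline*}
(T-u)(T-uxy)(T-uxz)(T-uyz)-(T-ux)(T-uy)(T-uz)(T-uxyz)\\
=u(x-1)(y-1)(z-1)\cdot T\,(T^2-u^2xyz).
\end{multline*}
\end{lemma}

\begin{proof}
By homogeneity, take $u=1$. Let $e_1,e_2,e_3$ be the elementary symmetric functions of $x,y,z$. The elementary symmetric functions of the roots of the two quartics are
\begin{gather*}
(1+e_2,\ e_2+e_1e_3,\ e_3(e_1+e_3),\ e_3^2),\\
(e_1+e_3,\ e_2+e_1e_3,\ e_3(1+e_2),\ e_3^2).
\end{gather*}
The claim follows, as $e_1+e_3-1-e_2=(x-1)(y-1)(z-1)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:lower}}
Let $m$ be the least odd integer greater than $d/2$, and put
\[
 R=\lfloor d/4\rfloor-3,\qquad F(T)=T\prod_{r=0}^{R}(T-2^r)(T+2^r).
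\]
Then $d-\deg F\ge m+1$. Take a prime $p\nmid F(3)$. Since $F$ is invertible modulo the ideal $(p^2,(T-3)^{m+1})$, there is a monic $G\in\Z[T]$ of degree $d-\deg F$ with
\[
 FG-1\equiv p+(T-3)^m \pmod{(p^2,(T-3)^{m+1})}.
\]
The polynomial $F\cdot(G+p^2H)-1$ is linear in $H$ with coprime coefficients, so it is irreducible in $\Q[T,H]$. By Hilbert's irreducibility theorem it stays irreducible for infinitely many $H\in\Z$. For such an $H$, let $\alpha$ be a root and $K=\Q(\alpha)$. Then $\alpha$ and all $\alpha\pm2^r$ with $0\le r\le R$ are units. A fixed field has only finitely many $\alpha$ for which $\alpha$ and $\alpha-1$ are units, by Siegel's theorem. So we obtain infinitely many fields.

The Newton polygon in $T-3$ shows that $K$ has a completion of degree $m$ over $\Q_p$. Suppose that $K$ has a quadratic subfield $K_0$. As $m$ is odd, the corresponding completion of $K_0$ is $\Q_p$. Hence $m\le[K:K_0]=d/2$, a contradiction.

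Now take integers $s\ge0$ and $1\le i<j<k$, with $i+j+k$ even and $s+i+j+k\le R$. Substitute $(T,u,x,y,z)=(\alpha,2^s,2^i,2^j,2^k)$ in Lemma~\ref{lem:identity}. Both quartics become units, and so does $T(T^2-u^2xyz)$. Therefore
\[
 n=2^s(2^i-1)(2^j-1)(2^k-1)\in\NK .
\]
These integers are distinct. Indeed, $s$ is the $2$-adic valuation of $n$, then $i$ is that of $n/2^s+1$, then $j$ is that of $n/(2^s(2^i-1))-1$, and this determines $k$. The number of quadruples is asymptotic to $R^4/288$, and hence to $d^4/73728$. \qed

\section{The solutions over cubic fields}\label{sec:param}

The first lemma is essentially contained in \cite[Section~3]{TVY}, where it is traced to Minemura.

\begin{lemma}\label{lem:shape}
Let $K$ be a non-Galois cubic field. Then $\NK$ consists of $2$ and of the nonzero numbers among $a,b,a+b$, for all $a,b\ge0$ with $K\cong K_{a,b}$.
\end{lemma}

\begin{proof}
If $\alpha$ is a root of $f_{a,b}$, then $\alpha+a$, $\alpha$, $\alpha-b$ are units, and their differences are $a$, $b$, $a+b$.

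Conversely, let $\eps+\delta=n\ge1$ with $n\ne2$. Then $\eps\notin\Q$, and its minimal polynomial $f$ has $f(0)=-\Nm(\eps)$ and $f(n)=\Nm(\delta)$. If $n\ge3$, then $f(n)\equiv f(0)\pmod n$ forces the two norms to be opposite. If $n=1$ and both norms are $1$, we pass to the solution $(1/\eps,-\delta/\eps)$, whose norms are opposite. If $n=1$ and both norms are $-1$, then $f=T^3+mT^2-(m+3)T+1$ has discriminant $(m^2+3m+9)^2$, which is excluded. So we may assume that $f(0)=f(n)=-1$. Then $f=T(T-n)(T-m)-1$ with $m\in\Z$, and this is a translate of some $f_{a,b}$ with $n\in\{a,b,a+b\}$.
\end{proof}

\begin{lemma}\label{lem:families}
For $l\ge1$ and $c\ge2$ we have $K_{l,1}\cong K_{1,l+2}$ and
\[
K_{c,c}\cong K_{c^2,0}\cong K_{c^4-2c,\,4c}.
\]
\end{lemma}

\begin{proof}
If $f_{l,1}(\alpha)=0$, then $f_{1,l+2}(1/(\alpha-1))=0$; this underlies the example in \cite[Section~6]{TVY}. Now let $\alpha^3-c^2\alpha=1$. Then $f_{c^2,0}(1/\alpha)=0$. Put $\beta=\alpha^4$. Squaring the equation of $\alpha$ gives $\alpha^2(\beta+c^4)=2c^2\beta+1$, and squaring again gives
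\begin{equation}\label{eq:fourth}
 \beta\,(\beta-c^4+2c)\,(\beta-c^4-2c)=1 .
\end{equation}
\end{proof}

\begin{lemma}\label{lem:roots}
Let $a,b\ge1$ with $a+b$ large. Then $f_{a,b}$ has a real root within $4/(a+b)$ of each of $-a$, $0$, $b$.
\end{lemma}

\begin{proof}
Let $r$ be one of the three points, and let $D=f_{a,b}'(r)$, so that $|D|\ge(a+b)/2$. Then $f_{a,b}(r)=-1$ and $f_{a,b}(r+2/D)\ge2(1-2/|D|)^2-1>0$.
\end{proof}

\section{Logarithmic matrices}\label{sec:matrices}

In Sections~\ref{sec:matrices}--\ref{sec:real}, $K$ is a totally real non-Galois cubic field with $\Delta_K$ sufficiently large. Implied constants are absolute unless we say otherwise, and $o(1)$ and $\sim$ refer to $\Delta_K\to\infty$. All estimates are effective. Since $\Delta_K$ divides the discriminant of any $f_{a,b}$ defining $K$, the sum $a+b$ is large.

Let $h$ be the absolute logarithmic height. We use Liouville's inequality in the following form: if $\xi\ne1$ is a positive real algebraic number of degree at most $6$, then
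\begin{equation}\label{eq:liouville}
 h(\xi)\gg1\qquad\text{and}\qquad -\log|\log\xi|\le O(h(\xi)).
\end{equation}

Index the embeddings $u\mapsto u^{(i)}$ of $K$ by $i\in\Z/3\Z$. Let $V\subset\R^3$ be the Euclidean plane of vectors with sum zero, and let $V_\Z=V\cap\Z^3$. The map $\Log u=(\log|u^{(i)}|)_i$ sends $\co^\times$ onto a lattice $\Lambda\subset V$, whose nonzero vectors have length $\gg1$. Put
\[
 \MM=\{X\in\End(V)\mid X(V_\Z)\subseteq\Lambda\}.
\]
This group is stable under right multiplication by $\End(V_\Z)$. For $\lambda\in\Lambda$ and $v\in V_\Z$ it contains the map $\lambda\otimes v\colon z\mapsto\langle v,z\rangle\lambda$, whose trace is $\langle\lambda,v\rangle$. We give $\End(V)$ the Euclidean norm, and write $\|X\wedge Y\|$ for the area spanned by $X$ and $Y$.

\begin{lemma}\label{lem:trace}
For $X\in\MM$, the number $\exp(\tr X)$ is a unit in the Galois closure of $K$, of height $O(\|X\|)$. It equals $1$ only if $X=0$.
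\end{lemma}

\begin{proof}
Let $\mathbf e_0,\mathbf e_1,\mathbf e_2$ be the standard basis, and write $X(\mathbf e_j-\mathbf e_0)=\Log u_j$. Then $\exp(\tr X)=|u_1^{(1)}u_2^{(2)}|$. If this is $1$, then $u_1,u_2\in\{\pm1\}$, because $K^{(1)}\cap K^{(2)}=\Q$.
\end{proof}

Identify $\End(V)$ with the $3\times3$ matrices whose rows and columns sum to zero. Such a matrix $X$ has unique coordinates $P_0,P_1,P_2,\kappa$ for which
\[
 X_{k+1,k+2}=-P_k-\kappa,\qquad X_{k+2,k+1}=-P_k+\kappa,\qquad X_{kk}=P_{k+1}+P_{k+2}.
\]
We also use the linear forms
\[
 w=P_0+P_1+P_2,\qquad x_k=\tfrac12(P_{k+1}+P_{k+2})-P_k,\qquad y_k=\tfrac12(P_{k+1}-P_{k+2}),
\]
which satisfy
\begin{equation}\label{eq:rotate}
 x_0-x_1=3(y_0+y_1).
\end{equation}
The \emph{$k$-th basis} of $V$ consists of the orthogonal vectors $v_k=2\mathbf e_k-\mathbf e_{k+1}-\mathbf e_{k+2}$ and $v_k^\perp=\mathbf e_{k+1}-\mathbf e_{k+2}$. Their span contains $2V_\Z$. In this basis, $X$ has the matrix
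\begin{equation}\label{eq:matrix}
 \begin{pmatrix} w+x_k & y_k-\kappa\\ 3(y_k+\kappa) & w-x_k\end{pmatrix}.
\end{equation}
Let $J\in\End(V_\Z)$ be given by $P_0=P_1=P_2=0$ and $\kappa=1$. It has the matrix $\left(\begin{smallmatrix}0&-1\\3&0\end{smallmatrix}\right)$ in all three bases, and $\tr(XJ)=-6\kappa(X)$.

Now let $(a,b)$ be a positive pair for $K$, and let $\alpha\in K$ be the root of $f_{a,b}$. By Lemma~\ref{lem:roots}, we can label $-a,0,b$ as $a_0,a_1,a_2$ so that $\alpha^{(i)}$ is close to $a_i$. Define
\[
 L=\big(-\log|\alpha^{(i)}-a_j|\big)_{i,j}.
\]
The units $\alpha-a_j$ have norm $1$ and product $1$, so $L\in\MM$. Its coordinates satisfy
\begin{equation}\label{eq:gaps}
 e^{P_k}=|a_{k+1}-a_{k+2}|+O(1/(a+b)),
\end{equation}
and so $w\asymp\log(a+b)$. The \emph{axis} of the pair is an index $k$ with $P_k$ least. For this $k$ we write $x=x_k(L)$ and $y=y_k(L)$. Finally, put
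\[
 g(t)=\operatorname{arsinh}(e^{-t}/2).
\]
This function is strictly decreasing, and both $g(t)$ and $-g'(t)$ equal $\frac12e^{-t}(1+O(e^{-2t}))$ for $t\ge0$.

\begin{lemma}\label{lem:exact}
For a positive pair with axis $k$ we have
\[
 |\kappa|=g(w),\qquad |y|=g(x),\qquad x>0,\qquad w-2x=3P_k\ge-o(1).
\]
In particular $\kappa/y=O(e^{-w/3})$, $\det L\asymp w^2$, and $L=wI+O(x+1)$.
\end{lemma}

\begin{proof}
Put $u_{ij}=\alpha^{(i)}-a_j$. The trace of $\alpha$ is $a_0+a_1+a_2$, so
\[
 u_{00}+u_{12}+u_{21}=0\qquad\text{and}\qquad u_{00}+u_{11}+u_{22}=0 .
\]
We have $|u_{ii}|=e^{P_i-w}$, while $u_{12}$ and $u_{21}$ have opposite signs and absolute values $e^{P_0\pm\kappa}$. The first equation therefore gives $2\sinh|\kappa|=e^{-w}$. The second says that the largest of the $e^{P_i}$ is the sum of the other two. Thus $|e^{P_{k+1}}-e^{P_{k+2}}|=e^{P_k}$, which gives $2\sinh|y|=e^{-x}$ and $x>0$. The rest follows from \eqref{eq:matrix} and \eqref{eq:gaps}.
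\end{proof}

From now on, $L',k',w',x',y',\kappa'$ denote the data of a second positive pair $(a',b')$ for $K$.

\begin{lemma}\label{lem:proportional}
If $L$ and $L'$ are proportional, then $(a,b)=(a',b')$.
\end{lemma}

\begin{proof}
If $L'=rL$, then $w'=rw$ and $g(w')=rg(w)$. As $g$ is decreasing, $r=1$. A unit of norm $1$ is determined by its image under $\Log$. So $\alpha-a_j=\alpha'-a_j'$ for all $j$, and the two triples of integers are translates of each other.
\end{proof}

\section{Units close to $1$}\label{sec:gap}

We need two estimates for linear forms in logarithms.

\begin{theorem}[{\cite[Corollary~2.3]{Matveev}}]\label{thm:baker}
Let $m\le4$, and let $\xi_1,\dots,\xi_m$ be nonzero elements of a number field of degree at most $6$, with chosen logarithms. Let $A_i\ge\max(h(\xi_i),|\log\xi_i|,1)$, and let $b_i$ be integers with $|b_i|\le B$, where $B\ge2$. If $\sum b_i\log\xi_i\ne0$, then
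\[
 -\log\Big|\sum b_i\log\xi_i\Big|\le O(A_1\cdots A_m\log B).
\]
\end{theorem}

\begin{theorem}[{\cite[Corollaire~3]{LMN}; see also \cite[Chapter~2]{Bugeaud}}]\label{thm:lmn}
Let $\xi_1,\xi_2$ be multiplicatively independent positive elements of a real number field of degree at most $6$. Let $\sigma\ge1$, and suppose that
\[
 A_i\ge\max(h(\xi_i),\sigma),\qquad|\log\xi_i|\le A_ie^{-\sigma}\qquad(i=1,2).
\]
If $b_1,b_2$ are integers, not both zero, with $|b_1|/A_2+|b_2|/A_1\le e^{2\sigma}$, then
\[
 -\log|b_1\log\xi_1+b_2\log\xi_2|\le O(A_1A_2/\sigma).
\]
\end{theorem}

This is the cited bound with its parameter $E$ equal to $e^\sigma$. When the two summands do not have opposite signs, it follows directly from \eqref{eq:liouville}. We deduce the gap principle.

\begin{prop}\label{prop:gap}
There is an absolute constant $c_0>0$ with the following property. Let $C\ge1$, let $s,t$ be sufficiently large in terms of $C$, and let $\rho\in\{1,2\}$. Suppose that $X,Y\in\MM$ are nonzero and satisfy
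\begin{gather*}
 \|X\|\le Cs,\qquad\|Y\|\le Ct,\qquad\|X\wedge Y\|\le c_0st,\\
 |\tr X-\log\rho|\le e^{-s},\qquad|\tr Y|\le e^{-t}.
\end{gather*}
Then $\rho=1$, and $X$ and $Y$ are proportional.
\end{prop}

\begin{proof}
The implied constants in this proof do not depend on $c_0$ or $C$. If the conclusion fails, then $\tilde X=(X,\log\rho)$ and $\tilde Y=(Y,0)$ span a lattice $\Omega$ of rank two in $\End(V)\oplus\R$. Its covolume is $D\le c_0st+Ct\le2c_0st$. Define $\Phi(Z,z)=\exp(\tr Z-z)$ on $\Omega$. By Lemma~\ref{lem:trace}, and since $2$ is not a unit, $\Phi$ is an injective homomorphism into the positive elements of the Galois closure. Moreover $h(\Phi(Z))\ll\|Z\|$ for $Z\in\Omega$, so $D\gg1$ by \eqref{eq:liouville}.

The rest of the argument is symmetric in $\tilde X$ and $\tilde Y$, so we assume $s\le t$. We apply Theorem~\ref{thm:lmn} with $\sigma=s/2$ to $\log\Phi(\tilde Y)$, in one of two bases of $\Omega$.

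\begin{itemize}
\item \textbf{Case $t\le s^2$.} Take a reduced basis $Z_1,Z_2$, so that $\|Z_1\|\|Z_2\|\le2D$ and $\|Z_i\|\le2Ct$. By Cramer's rule, the change of basis to $\tilde X,\tilde Y$ and its inverse have entries $O(C^2s^4)$. Hence $|\log\Phi(Z_i)|\le e^{-s/2}$, and so $\|Z_i\|\gg s$ by \eqref{eq:liouville}. We may therefore take $A_i\asymp\|Z_i\|$, and we get $t\ll D/s\ll c_0t$.

\item \textbf{Case $t>s^2$.} By \eqref{eq:liouville} we have $\|\tilde X\|\gg s$. Write $\tilde Y=m\tilde X+Z$ with $m\in\Z$ and $\|Z\|$ least. Then $|m|+1\le t$ and $\|Z\|\le\|\tilde X\|+D/\|\tilde X\|$. Also $|\log\Phi(Z)|\le te^{-s}$. In the basis $\tilde X,Z$ we may take $A_1\asymp\|\tilde X\|$ and $A_2\asymp\|Z\|+s+te^{-s/2}$. This gives
\[
 t\ll A_1A_2/s\ll c_0t+C^2s+Cte^{-s/2}.
\]
\end{itemize}
Both outcomes are impossible when $c_0$ is small and $s$ is large.
\end{proof}

\begin{lemma}\label{lem:poly}
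Let $W=\min(w,w')$. Then $\max(w,w')\le W^5$. In each of the three bases, the entries of $L^{-1}L'$ are rational, with numerators and denominators at most $W^{O(1)}$.
\end{lemma}

\begin{proof}
The index $\nu$ of $L(V_\Z)$ in $\Lambda$ is $O(w^2)$, and $\nu L^{-1}L'\in\End(V_\Z)$ has norm $O(ww')$. So it suffices to prove the first claim, and for that we may assume $w\le w'$. Let $E_1,\dots,E_4$ be a fixed basis of $\End(V_\Z)$. The nonzero number $\tr(\nu L'J)=-6\nu\kappa'$ is a linear form in the four logarithms $\tr(LE_i)$, with integer coefficients $O(ww')$. Lemma~\ref{lem:trace} and Theorem~\ref{thm:baker} give $w'\ll w^4\log w'$.
\end{proof}

\section{The totally real cubic fields}\label{sec:real}

\subsection{Two positive pairs}
We divide into cases according to the ratios $x/w$ and $x'/w'$. In the first two lemmas we fix $\eta>0$, allow all constants to depend on it, and assume that
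\begin{equation}\label{eq:skew}
 x\ge\eta w\qquad\text{and}\qquad x'\ge\eta w'.
\end{equation}
Write $A\approx B$ if $A-B=O(e^{-c_1W})$ for some constant $c_1>0$. Call a rational number \emph{tame} if its numerator and denominator are at most $W^{O(1)}$. Thus a tame number which is $\approx0$ is zero. By Lemma~\ref{lem:exact}, all of $y,y',\kappa,\kappa',\kappa/y,\kappa'/y'$ are $\approx0$.

\begin{lemma}\label{lem:same}
If \eqref{eq:skew} holds and $k=k'$, then $(a,b)=(a',b')$.
\end{lemma}

\begin{proof}
In the $k$-th basis, the off-diagonal entries of $L^{-1}L'$ are tame and $\approx0$. So $L'=L\operatorname{diag}(d_1,d_2)$ with $d_1,d_2$ tame. By \eqref{eq:matrix},
\[
 y'+\kappa'=d_1(y+\kappa),\qquad y'-\kappa'=d_2(y-\kappa).
\]
Hence $d_1/d_2\approx1$, so $d_1=d_2$. Now apply Lemma~\ref{lem:proportional}.
\end{proof}

\begin{lemma}\label{lem:different}
If \eqref{eq:skew} holds and $k\ne k'$, then both pairs lie in $\{(l,1),(1,l+2)\}$ for one integer $l$.
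\end{lemma}

\begin{proof}
Number the embeddings so that $k=0$ and $k'=1$. Let $S_i\in\End(V_\Z)$ be the reflection with matrix $\operatorname{diag}(1,-1)$ in the $i$-th basis. Then $L\approx wI+xS_0$ and $L'\approx w'I+x'S_1$.

\smallskip
\textbf{Step 1: a common factor.} We have
\[
 L^{-1}L'\approx\frac{(wI-xS_0)(w'I+x'S_1)}{w^2-x^2}.
\]
The maps $I,S_0,S_1,S_0S_1$ form a basis of the rational endomorphisms of $V$. Let $M_1,\dots,M_4$ be the coordinates of $L^{-1}L'$ in it. They are tame, and hence so are
\[
 \theta=-\frac{M_2}{M_1}\approx\frac xw,\qquad \theta'=\frac{M_3}{M_1}\approx\frac{x'}{w'},\qquad m=M_1(1-\theta^2)\approx\frac{w'}w .
\]
Note that $\eta/2\le\theta,\theta'\le2/3$. The tame number $M_4+\theta\theta'M_1$ is $\approx0$, so it vanishes. Therefore $L^{-1}L'=m(I+\theta S_0)^{-1}(I+\theta'S_1)$ exactly. In other words,
\[
 L=E(I+\theta S_0),\qquad L'=mE(I+\theta'S_1)
\]
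for some $E\approx wI$. Let $w_*,\kappa_*,x_i,y_i$ denote the coordinates of $E$; all but $w_*$ are $\approx0$. Reading the two equations in the $0$-th and the first basis respectively, we obtain from \eqref{eq:matrix}
\begin{align}
 w&=w_*+\theta x_0, & w'&=m(w_*+\theta'x_1),\label{eq:w}\\
 x&=\theta w_*+x_0, & x'&=m(\theta'w_*+x_1),\label{eq:x}\\
 y_0&=\frac{y-\theta\kappa}{1-\theta^2}, & y_1&=\frac{y'-\theta'\kappa'}{m(1-\theta'^2)},\label{eq:y}\\
 \kappa_*&=\frac{\kappa-\theta y}{1-\theta^2}, & \kappa_*&=\frac{\kappa'-\theta'y'}{m(1-\theta'^2)}.\label{eq:kappa}
\end{align}

\smallskip
\textbf{Step 2: first order.} By \eqref{eq:kappa}, $y'/y\approx\rho$, where
\[
 \rho=\frac{m\theta(1-\theta'^2)}{\theta'(1-\theta^2)}
\]
is positive and tame. So $y$ and $y'$ have the same sign, and Lemma~\ref{lem:exact} gives $x-x'\approx\log\rho=O(\log W)$. In particular $w\asymp w'\asymp W$.

We claim that $\rho=1$. The element $X=LS_0-L'S_1$ of $\MM$ has $\tr X\approx2\log\rho$ and $X=wS_0-w'S_1+O(\log W)$. The elements
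\[
 Y_1=Lv_0\otimes v_0^\perp,\qquad Y_2=Lv_0^\perp\otimes v_0,\qquad Y_3=L'v_1\otimes v_1^\perp
\]
of $\MM$ have traces $\approx0$. Up to errors $\approx0$, they are the multiples of $v_0\otimes v_0^\perp$, $v_0^\perp\otimes v_0$, $v_1\otimes v_1^\perp$ by $w+x$, $w-x$, $w'+x'$. These three maps form a basis of the endomorphisms of trace zero. Hence $X=\sum\mu_iY_i+O(\log W)$ with real $\mu_i=O(1)$.

By Dirichlet's theorem, there are integers $1\le q\le W^{3/4}$ and $q_i$ with $q\mu_i-q_i=O(W^{-1/4})$. Put $Z=qX-\sum q_iY_i$. The number $\rho^{-2q}\exp(\tr Z)$ has height $O(W^{3/4}\log W)$, and its logarithm is $\approx0$. By \eqref{eq:liouville} it equals $1$. So the positive rational number $\rho$ is a unit, which proves the claim.

Now \eqref{eq:x} gives $(\theta-m\theta')w_*\approx0$, and hence $\theta=m\theta'$. The equation $\rho=1$ becomes $\theta^2(1-\theta'^2)=\theta'^2(1-\theta^2)$. Thus $\theta=\theta'$ and $m=1$.

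\smallskip
\textbf{Step 3: second order.} Equations \eqref{eq:rotate} and \eqref{eq:w}--\eqref{eq:kappa} now yield
\[
 x-x'=3(y_0+y_1)\sim\frac{6y}{1-\theta^2},\qquad w-w'=\theta(x-x'),\qquad\kappa-\kappa'=\theta(y-y').
\]
As $|y-y'|=|g(x)-g(x')|\sim|y|\,|x-x'|$, it follows that
\[
 |\kappa-\kappa'|\sim\frac{6\theta y^2}{1-\theta^2}.
\]
If $\kappa$ and $\kappa'$ had the same sign, the left side would be $|g(w)-g(w')|\ll|\kappa y|=o(y^2)$. So their signs are opposite, and the left side is $\sim e^{-w}$. Since $y^2\sim e^{-2x}/4$, we get
\[
 e^{3P_0}=e^{w-2x}\sim\frac{2(1-\theta^2)}{3\theta},
\]
where $P_0=P_0(L)$. Thus $w-2x=O(1)$, so $\theta\sim1/2$, and then $e^{3P_0}\sim1$. By \eqref{eq:gaps}, $\min(a,b)=1$. Likewise $\min(a',b')=1$.

So the two pairs lie in $\{(l,1),(1,l+2)\}$ and $\{(l',1),(1,l'+2)\}$ for some $l,l'$. By \eqref{eq:gaps}, $e^x=l+O(1)$ and $e^{x'}=l'+O(1)$. Since $x-x'=O(e^{-x})$, we have $l-l'=O(1)$. The discriminants of $f_{l,1}$ and $f_{l',1}$ are $A^2-32$ and $B^2-32$, where $A=l^2+3l-1$ and $B=l'^2+3l'-1$. Their product
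\[
 (AB-32)^2-32(A-B)^2
\]
is a square. As $(A-B)^2=O(l^2)$ and $AB\sim l^4$, this forces $A=B$. Hence $l=l'$.
\end{proof}

We now drop the assumption \eqref{eq:skew}.

\begin{lemma}\label{lem:balanced}
There is an absolute constant $\eta_2\in(0,1/4)$ such that $x\le\eta_2w$ and $x'\le\eta_2w'$ imply $(a,b)=(a',b')$.
\end{lemma}

\begin{proof}
The elements $X=LJ=wJ+O(x+1)$ and $Y=L'J=w'J+O(x'+1)$ have traces $O(e^{-w})$ and $O(e^{-w'})$. Also $\|X\wedge Y\|\ll(\eta_2+o(1))ww'$. For small $\eta_2$, Proposition~\ref{prop:gap} applies with $s=w/2$, $t=w'/2$ and $\rho=1$. We conclude by Lemma~\ref{lem:proportional}.
\end{proof}

\begin{lemma}\label{lem:mixed}
There is an absolute constant $\eta_1\in(0,\eta_2)$ such that $x\le\eta_1w$ and $x'\ge\eta_2w'$ imply $(a,b)=(c,c)$ and $(a',b')=(c^4-2c,4c)$ for some $c$.
\end{lemma}

\begin{proof}
We work in the $k'$-th basis. Let $Q$ be a large integer. By Dirichlet's theorem, there are integers $0\le m_1\le Q$ and $1\le m_2\le Q$ with
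\[
 |m_1(w'+x')-m_2(w'-x')|\le2w'/Q.
\]
Put $X=LJ$ and $Y=2L'\operatorname{diag}(m_1,m_2)J$. Both lie in $\MM$. By \eqref{eq:matrix},
\[
 Y=2m_2(w'-x')J+O(w'/Q+Qe^{-x'}),\qquad\tr Y=O(Qe^{-x'}).
\]
So $\|X\wedge Y\|\ll(1/Q+Q\eta_1+o(1))ww'$. We fix first $Q$ and then $\eta_1$ so that Proposition~\ref{prop:gap} applies with $s=w/2$, $t=\eta_2w'/2$ and $\rho=1$. It shows that $L=L'\operatorname{diag}(d_1,d_2)$ for some real $d_1,d_2$.

Write $\bar x=x_{k'}(L)$ and $\bar y=y_{k'}(L)$, so that $\bar x=O(x+1)$. After decreasing $\eta_1$ if necessary, the diagonal entries give
\[
 0<\frac{d_1}{d_2}=\frac{w+\bar x}{w-\bar x}\cdot\frac{w'-x'}{w'+x'}\le1-\eta_2 .
\]
The off-diagonal entries give
\[
 \frac{\bar y+\kappa}{\bar y-\kappa}=\frac{d_1}{d_2}\cdot\frac{y'+\kappa'}{y'-\kappa'}\le1-\frac{\eta_2}2 .
\]
Hence $|\bar y|\ll|\kappa|\ll e^{-w}$. If $i,j$ are the two indices other than $k'$, this means that $|e^{P_i}-e^{P_j}|\ll e^{P_i-w}=o(1)$. By \eqref{eq:gaps}, the integers $|a_i-a_{k'}|$ and $|a_j-a_{k'}|$ are equal. So $a=b=c$, say, and $a_{k'}=0$.

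By \eqref{eq:fourth}, $(c^4-2c,4c)$ is also a positive pair for $K$. Its axis is the embedding at which $\alpha^4$ is close to $0$, namely $k'$. By \eqref{eq:gaps}, its ratio $x/w$ is $1/3+o(1)$. Lemma~\ref{lem:same} with $\eta=\eta_2$ shows that it equals $(a',b')$.
\end{proof}

\begin{prop}\label{prop:pairs}
The field $K$ has at most two positive pairs. If it has two, they are $\{(l,1),(1,l+2)\}$ or $\{(c,c),(c^4-2c,4c)\}$.
\end{prop}

\begin{proof}
Take two distinct positive pairs. If \eqref{eq:skew} holds with $\eta=\eta_1$, use Lemmas~\ref{lem:same} and~\ref{lem:different}. Otherwise we may assume $x\le\eta_1w$, and Lemma~\ref{lem:balanced} or Lemma~\ref{lem:mixed} applies. So the two pairs form one of the listed sets. For large parameters these sets are disjoint, so there is no third pair.
\end{proof}

\subsection{The pairs $(n,0)$}
If $K\cong K_{n,0}$, then $K$ contains a root $\gamma$ of $T^3-nT-1$, and $n$ is large. One conjugate $\gamma^{(k)}$ is $\sim-1/n$, and the other two are $\sim\pm\sqrt n$. We call $k$ the \emph{axis} of $(n,0)$, and write
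\[
 \Log\gamma=-t\,v_k+z\,v_k^\perp .
\]
The conjugates have absolute values $e^{-2t}$ and $e^{t\pm z}$, and their sum is zero. So $t$ is large and $|z|=g(3t)$.

\begin{lemma}\label{lem:compare}
With this notation, let $\lambda=-\tau v_k+\zeta v_k^\perp\in\Lambda$ with $\tau$ large. Suppose that $\big|2|\zeta|-\log\rho\big|\le e^{-\tau/2}$ for some $\rho\in\{1,2\}$. Then $\rho=1$, and $\Log\gamma=r\lambda$ for a positive rational $r$ satisfying $g(3r\tau)=r|\zeta|$.
\end{lemma}

\begin{proof}
Put $X=\pm\lambda\otimes v_k^\perp$ and $Y=\Log\gamma\otimes v_k^\perp$, with the sign chosen so that $\tr X=2|\zeta|$. Then $\tr Y=2z$ and $\|X\wedge Y\|\ll\tau+t$. Apply Proposition~\ref{prop:gap} with the parameters $\tau/2$ and $t$.
\end{proof}

\begin{prop}\label{prop:trinomial}
The set $B=\{n\ge1\mid K\cong K_{n,0}\}$ has at most three elements. If $K\cong K_{c,c}$ then $B=\{c^2\}$, and if $K\cong K_{l,1}$ then $B$ is empty.
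\end{prop}

\begin{proof}
Suppose that $(n,0)$ and $(n',0)$ have the same axis. Lemma~\ref{lem:compare} with $\lambda=\Log\gamma'$ gives $g(3r\tau)=rg(3\tau)$, so $r=1$. Both units have norm $1$, so $\gamma=\gamma'$ and $n=n'$. Thus each of the three axes occurs at most once.

Let $\alpha\in K$ be a root of $f_{c,c}$. Its conjugates are within $O(c^{-2})$ of $0$ and $\pm c$, and the first embedding is the axis of $(c^2,0)$. Let $k$ be the embedding at which $\alpha$ is close to $\pm c$. The other two conjugates of the unit $\alpha\mp c$ have absolute values $c+O(c^{-2})$ and $2c+O(c^{-2})$. So $\lambda=\Log(\alpha\mp c)$ satisfies the hypothesis of Lemma~\ref{lem:compare} with $\rho=2$. Hence $k$ is not the axis of any $(n,0)$, and $B=\{c^2\}$.

Finally, let $\alpha\in K$ be a root of $f_{l,1}$, with conjugates
\[
 \alpha^{(0)}=-l+O(l^{-2}),\quad\alpha^{(1)}=-\frac1{l+1}+O(l^{-3}),\quad\alpha^{(2)}=1+\frac1{l+2}+O(l^{-3}).
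\]
For each $k$, the following table gives a unit and the absolute values of its conjugates at the two embeddings other than $k$, up to $O(1/l)$.
\[
\begin{array}{ccc}
 k&\text{unit}&\text{absolute values}\\ \hline
 0&\alpha+l&l,\ l+1\\
 1&\alpha^2/(\alpha-1)&l-1,\ l+4\\
 2&(\alpha-1)^2/\alpha&l+2,\ l+3
\end{array}
\]
Suppose that $(n,0)$ has axis $k$, and let $\lambda$ be the image of the unit in row $k$. Then $e^\tau\sim l$ and $2|\zeta|\sim je^{-\tau}$ with $j\in\{1,5\}$. Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:last}
 e^{(1-3r)\tau}\sim jr .
\end{equation}
Since $r=t/\tau\ge1/\tau$, this forces $r=1/3+o(1)$. Let $q$ be the denominator of $r$. As $\lambda$ and $r\lambda$ lie in $\Lambda$, so does $\lambda/q$. The nonzero element $(\lambda/q)\otimes v_k^\perp$ of $\MM$ has norm $O(\tau/q)$ and trace $O(e^{-\tau})$. So $q=O(1)$, by Lemma~\ref{lem:trace} and \eqref{eq:liouville}. Hence $r=1/3$, and \eqref{eq:last} gives $j=3$, a contradiction.
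\end{proof}

\section{The complex cubic fields}\label{sec:complex}

In \cite{TVY}, the coincidences among the complex fields $K_{0,b}$ are computed for $b\le1000$. The next lemma covers all large discriminants.

\begin{lemma}\label{lem:complex}
If $K$ is a complex cubic field with $|\Delta_K|$ sufficiently large, then $|\NK|\le2$.
\end{lemma}

\begin{proof}
If $a\ge1$ and $a+b$ is large, then $f_{a,b}$ has three real roots. For $b\ge1$ this is Lemma~\ref{lem:roots}, and for $b=0$ the discriminant is $4a^3-27$. By Lemma~\ref{lem:shape}, it remains to show that $K\cong K_{0,b}$ for at most one $b$.

View $K$ inside $\R$. Let $u>1$ be its fundamental unit, and let $u^{1/2}e^{\pm i\phi}$, with $0<\phi<\pi$, be the complex conjugates of $u^{-1}$. If $K\cong K_{0,b}$, then the real root of $T^3-bT^2-1$ is $u^j>b$ for some $j\ge1$, and $u^{-j}$ has trace zero. Thus
\[
 j\phi\equiv\pi/2+\psi_j\pmod\pi,\qquad|\psi_j|=\arcsin(u^{-3j/2}/2).
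\]
Theorem~\ref{thm:baker}, applied to $e^{2i\phi}$ and $-1$, gives $j\log u\ll\log u\cdot\log2j$. So $j=O(1)$. If two exponents $j<j'$ occur, then $j'\psi_j-j\psi_{j'}$ is a multiple of $\pi/2$. It is nonzero, because $|\psi_j|>|\psi_{j'}|$. Hence $|\psi_j|\gg1$, so $u^j$ is bounded. This bounds the corresponding $b$, and with it $|\Delta_K|$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
By \cite[Theorem~1.2]{TVY}, we have $\NK\subseteq\{1,2\}$ for every cyclic cubic field of discriminant greater than $169$. With Lemma~\ref{lem:complex}, this gives case (1).

Let $K$ be totally real and non-Galois, so that Lemma~\ref{lem:shape} describes $\NK$. If $K$ has two positive pairs, then Propositions~\ref{prop:pairs} and~\ref{prop:trinomial} give case (2) or (3). Otherwise Proposition~\ref{prop:trinomial} gives case (4), and $|\NK|\le1+3+3$.

For $c\ge5$, the seven numbers in (3) are distinct, and they lie in $\mathcal N_{K_{c,c}}$ by Lemma~\ref{lem:families}. As $\NK$ is finite for each cubic field, infinitely many of the fields $K_{c,c}$ are distinct. \qed

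\subsection*{Proof of Theorem~\ref{thm:iso}}
The listed isomorphisms are in Lemma~\ref{lem:families}. Conversely, let $K$ have two positive pairs. If $|\Delta_K|>\Delta_0$, then $K$ is totally real by Lemma~\ref{lem:roots}. It is not cyclic, since $a+b\in\NK$ is large. So Proposition~\ref{prop:pairs} applies. For the finitely many remaining fields, $a+b$ and $a'+b'$ are effectively bounded by \cite[Corollary~1]{VZ}. \qed

\section{Further problems}\label{sec:problems}

Three questions are left open by these results.

\begin{itemize}
\item Is $n_3=7$? Only fields with $|\Delta_K|\le\Delta_0$ could give a larger value.

\item Is case (3) of Theorem~\ref{thm:main} the only infinite source of equality? Any other field of large discriminant with $|\NK|=7$ would have one positive pair and three pairs $(n,0)$. We have not excluded this, and we do not determine the set $B$ in case (4).

\item Is $n_d$ bounded by a polynomial in $d$? If so, is the exponent $4$ in Theorem~\ref{thm:lower} optimal?
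\end{itemize}

\end{document}
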